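\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Frames for generalized Hodge bundles]{Frames for the Hodge bundles of generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia proved that for compact generalized complex manifolds the $\partial\db$-lemma is stable under deformation, that the Hodge filtration varies smoothly and obeys Griffiths transversality, and that holomorphic families have holomorphic period maps. We give a simpler proof. Inverting one operator produces explicit frames for all the Hodge bundles, and each assertion is read off from these frames. No spectral sequence, semicontinuity theorem or harmonic theory on the varying fibers is needed.
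\end{abstract}

\maketitle

\section{Introduction}

In the generalized complex geometry of Hitchin \cite{hit} and Gualtieri \cite{gual}, the twisted differential $d_H=d+H\wedge$ of a $2n$-manifold $X$ splits as $\partial+\db$. When these two operators satisfy the $\partial\db$-lemma, twisted cohomology acquires a Hodge decomposition \cite{cav} and a Hodge filtration:
\begin{equation*}
H^*(X,H)_\C=\bigoplus_{k=-n}^n H^k_{\db},\qquad F^pH=H^p_{\db}\oplus H^{p-2}_{\db}\oplus\cdots .
\end{equation*}
The main theorem of Baraglia's paper \cite{bar}, contained in its Propositions 4.2, 4.4 and 4.7, describes how these spaces move in a family with compact fibers. It has three parts. First, the fibers satisfying the $\partial\db$-lemma form an open subset of the base, over which the $H^k_{\db}$ are smooth subbundles of the flat bundle of twisted cohomology. Second, the flat connection satisfies $\nabla_ZF^pH\subseteq F^{p+2}H$, and the resulting map $H^p_{\db}\to H^{p+2}_{\db}$ is Clifford multiplication by the generalized Kodaira-Spencer class of $Z$. Third, a holomorphic family has holomorphic period maps. We reprove these in the same generality as Propositions \ref{stable}, \ref{trans} and \ref{holo}.\\

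The proof in \cite{bar} follows the classical route. It sets up a Fr\"olicher spectral sequence and applies to the Laplacians of the fibers two theorems of Kodaira and Spencer, on the semicontinuity and the smooth variation of harmonic spaces \cite[Theorems 7.3, 7.4]{kod}. It then differentiates a smooth family of $d_H$-closed representatives of pure degree. Producing such a family is a further step, since $\db$-harmonic forms need not be $d_H$-closed. Holomorphicity is deduced from transversality and a description of the Kodaira-Spencer map by derivations of Courant algebroids.

We give up pure degree and keep only the filtration. If $\epsilon_t$ describes the deformation, then $e^{\epsilon_t}$ carries the filtration of forms on the central fiber to that on the fiber over $t$. Take $\db$, $\db^*$ and the harmonic projection $\Pi$ on the central fiber, and set
\begin{equation}\label{formula}
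P_t=\db^*e^{-\epsilon_t}d_He^{\epsilon_t}+\db\,\db^*+\Pi,\qquad \alpha_t(k)=e^{\epsilon_t}P_t^{-1}k .
\end{equation}
The operator $P_0$ is triangular with invertible diagonal, so $P_t$ is invertible for small $t$. A dimension count (Proposition \ref{frames}) shows that, for $k$ harmonic, the forms $\alpha_t(k)$ are closed and frame the bundles $F^pH$. Thus the only perturbation theory we use is that invertible operators form an open set on which inversion is smooth. Transversality is now the product rule applied to (\ref{formula}). Holomorphicity follows from one commutator and makes no use of Kodaira-Spencer classes.\\

Several ingredients have precedents. The action of $e^\epsilon$ on forms appears in \cite{gual}. For complex manifolds, Fiorenza and Manetti \cite{fm} use the corresponding exponential to obtain transversality for formal deformations. The closest relative of (\ref{formula}) is the formula $e^{i_\varphi}(1+\db^*G\partial\, i_\varphi)^{-1}k$ of Liu and Zhu \cite{lz} for compact K\"ahler manifolds, where $\varphi$ is a Beltrami differential and $G$ the Green operator. Liu and Shen \cite{ls} apply it to Hodge bundles and period maps. The gauge condition $\db^*\alpha=0$ is Kuranishi's. Xia \cite{xia} relates the dimension of the space of deformed Dolbeault cocycles in this gauge to the jumping of Hodge numbers, and the same algebra underlies the homological perturbation lemma \cite{cra}. For generalized complex manifolds, Wei \cite{wei} proves the invariance of Hodge numbers by power series, using Bott-Chern and Aeppli Laplacians. What we add is the observation that, for the full differential $d_H$, triangularity and a dimension count replace both the K\"ahler identities and the power series, and yield all of Baraglia's theorem.\\

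Section \ref{fam} fixes the definitions and Section \ref{vhs} contains the proof. The two algebraic facts in Section \ref{alg} are known \cite{dgms,cav}, and we include direct proofs. We assume only the basic formalism of \cite{gual} and standard facts about a single elliptic operator, which are stated where they are used.

\section{Generalized complex structures in families}\label{fam}

\subsection{The filtration on forms}

Let $X$ be a compact $2n$-manifold with a real closed $3$-form $H$. We take $X$ to be connected; otherwise one treats each component separately. The bundle $TX\oplus T^*X$ has the pairing $\langle Y+\xi,Y+\xi\rangle=\xi(Y)$ and acts on forms by Clifford multiplication, $(Y+\xi)\alpha=i_Y\alpha+\xi\wedge\alpha$. The Dorfman bracket $[\,,\,]_H$ is characterized by the operator identity
\begin{equation}\label{derived}
[\,d_Hv+v\,d_H\,,\,a\,]=[v,a]_H,\qquad v,a\in\Gamma(TX\oplus T^*X),
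\end{equation}
where the left side is a commutator of operators on forms.

A generalized complex structure is an orthogonal endomorphism $J$ with $J^2=-1$ whose $+i$-eigenbundle $L$ is closed under the bracket. We recall the following from \cite{gual}. The complex forms annihilated by $L$ make up a line bundle $U_{-n}$, of some parity $\tau$. The bundle of all complex forms is the direct sum of the
\begin{equation*}
U_k=\wedge^{k+n}\overline{L}\cdot U_{-n}\cong\wedge^{k+n}L^*\otimes U_{-n},\qquad -n\le k\le n,
\end{equation*}
and $\overline{U_k}=U_{-k}$. Here $\overline L\cong L^*$ acts by exterior multiplication and $L$ by contraction. We have $d_H=\partial+\db$, where $\partial$ and $\db$ are conjugate operators of degrees $-1$ and $1$. The complex $(\Gamma(U_*),\db)$ is elliptic, since its symbol at a real covector $\xi\ne0$ is exterior multiplication by the non-zero $\overline L$-component of $\xi$. Its cohomology $H^*_{\db}$ is a module, under Clifford multiplication, for the Lie algebroid cohomology $H^*(L)$.

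Set $F^p=U_p\oplus U_{p-2}\oplus\cdots$, so that $d_H\Gamma(F^p)\subseteq\Gamma(F^{p+1})$. Since $L$ acts by contraction, for $p\ge-n$ we have
\begin{equation}\label{ann}
F^p=\{\alpha\text{ of parity }p+n+\tau\ \mid\ a_0a_1\cdots a_{p+n}\,\alpha=0\text{ for all }a_j\in L\}.
\end{equation}
Let $F^pH\subseteq H^{p+n+\tau}(X,H)_\C$ be the space of classes of closed sections of $F^p$. Unless qualified, ``closed'' and ``exact'' refer to $d_H$.

\subsection{Smooth and holomorphic families}\label{families}

Let $\pi:M\to B$ be a fiber bundle with fiber $X$ and connected base, and let $\widehat E$ be an exact Courant algebroid on $M$. After a choice of splitting, $\widehat E$ is $TM\oplus T^*M$ with the bracket of a closed $3$-form $H$. Let $A$ be the kernel of $\widehat E\to\pi^*TB$, so that $A^\perp=\pi^*T^*B$. The bracket on $\Gamma(A)$ descends to $E=A/A^\perp$, where it is the Dorfman bracket of the fibers. The following are the families to which the theorem of \cite{bar} applies.

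\begin{definition}
A \emph{smooth family} is a generalized complex structure $J$ on $E$. It is \emph{good} if every fiber satisfies the $\partial\db$-lemma,
\begin{equation*}
\Img\partial\cap\Ker\db=\Img\db\cap\Ker\partial=\Img\partial\db .
\end{equation*}
It is \emph{holomorphic} if $B$ has a complex structure $I$, and $J$ is induced by a generalized complex structure $\widehat J$ on $\widehat E$ which preserves $A$ and acts as $-I$ on $\widehat E/A=\pi^*TB$.
\end{definition}

The twisted cohomology of the fibers carries the flat Gauss-Manin connection $\nabla$. Its parallel sections over a small ball $N\subseteq B$ are the fiberwise restrictions of closed forms on $\pi^{-1}(N)$.

Everything we prove is local on $B$. We therefore fix a point $0\in B$ and work over a ball $N$ around it, to be shrunk when necessary, with $\pi^{-1}(N)=N\times X$. There $H$ is cohomologous to a form pulled back from $X$, and after changing the splitting we may assume that it is such a form. The family becomes a smooth family $J_t$, $t\in N$, of structures on a fixed $(X,H)$, and $\nabla$ becomes the trivial connection. That is,
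\begin{equation}\label{gm}
\nabla_Z[\alpha_t]=[Z(\alpha_t)]
\end{equation}
for a smooth family of closed forms $\alpha_t$ and a vector field $Z$ on $N$. We write $L_t$, $F^p_t$, $F^p_tH$ for the objects attached to $J_t$.

\subsection{Kodaira-Spencer classes}

For small $t$, the bundle $L_t$ is the graph of a skew map $\epsilon_t:L_0\to\overline{L_0}$, with $\epsilon_0=0$. We regard $\epsilon_t$ as the section of $\wedge^2\overline{L_0}$ whose Clifford action satisfies $[\epsilon_t,a]=\epsilon_t(a)$ for $a\in L_0$. This action raises the $J_0$-degree by two. Integrability of $J_t$ is a Maurer-Cartan equation for $\epsilon_t$ \cite{gual}, whose linearization says that $Z(\epsilon)$ is a cocycle for each $Z\in T_0B$. Its class $\kappa(Z)\in H^2(L_0)$ is the \emph{generalized Kodaira-Spencer class}. (It is also described in \cite{bar} by the cocycle $\langle[Z,a],b\rangle$. Evaluating this on the extensions $a+\epsilon_t(a)$ and $b+\epsilon_t(b)$ of $a,b\in\Gamma(L_0)$ gives back $Z(\epsilon)$.)

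Since $\epsilon_t$ commutes with $\overline{L_0}$, we have $e^{\epsilon_t}ae^{-\epsilon_t}=a+\epsilon_t(a)$ for $a\in L_0$. So the even operator $e^{\epsilon_t}$ conjugates $L_0$ to $L_t$, and (\ref{ann}) gives
\begin{equation}\label{exp}
F^p_t=e^{\epsilon_t}F^p_0 .
\end{equation}

\section{Variation of Hodge structure}\label{vhs}

\subsection{The Hodge decomposition}\label{alg}

In this subsection $J$ is fixed, and $\alpha_k$ denotes the $U_k$-component of a form $\alpha$.

\begin{proposition}\label{decomp}
Assume the $\partial\db$-lemma. Then taking closed representatives in $U_k$ embeds $H^k_{\db}$ in twisted cohomology, and
\begin{equation*}
H^*(X,H)_\C=\bigoplus_kH^k_{\db},\qquad F^pH=\bigoplus_{j\ge0}H^{p-2j}_{\db},\qquad \overline{H^k_{\db}}=H^{-k}_{\db}.
\end{equation*}
If $\alpha\in\Gamma(F^p)$ is closed, the $H^p_{\db}$-component of $[\alpha]$ is the $\db$-class of $\alpha_p$.
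\end{proposition}

\begin{proof}
We show that the graded space $(\Ker\partial\cap\Ker\db)/\Img\partial\db$ maps isomorphically to both $H^*_{\db}$ and $H^*(X,H)_\C$. The first map is injective by hypothesis. If $d_H\beta$ is $\partial$-closed then $\partial\db\beta=0$, so $\partial\beta$ and $\db\beta$ lie in $\Img\partial\db$. Hence the second map is injective.

If $\alpha\in\Gamma(U_p)$ is $\db$-closed, then $\partial\alpha=\partial\db\gamma$ with $\gamma\in\Gamma(U_{p-1})$, and $\alpha-\db\gamma$ is killed by $\partial$ and $\db$. If $\alpha\in\Gamma(F^p)$ is closed, then $\partial\alpha=\partial\db\gamma$ with $\gamma\in\Gamma(F^{p-1})$, and $\alpha-d_H\gamma$ is killed by $\partial$ and $\db$. So both maps are onto. The remaining claims follow because $\alpha-d_H\gamma$ lies in $F^p$ and has top component $\alpha_p-\db\gamma_{p-1}$, and because $\overline{U_k}=U_{-k}$.
\end{proof}

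\begin{proposition}\label{criterion}
The $\partial\db$-lemma holds provided that, for all $p$,
\begin{itemize}
\item[(i)] every exact section of $F^p$ lies in $d_H\Gamma(F^{p-1})$, and
\item[(ii)] $H^{p+n+\tau}(X,H)_\C=F^pH\oplus\overline{F^{-p-2}H}$.
\end{itemize}
\end{proposition}

\begin{proof}
By homogeneity and conjugation, it suffices to show that a $\db$-closed form $\alpha=\partial\beta$ with $\beta\in\Gamma(U_{p+1})$ lies in $\Img\partial\db$. The form $\alpha\in\Gamma(U_p)$ is closed and cohomologous to $-\db\beta\in\Gamma(U_{p+2})$, so it is exact by (ii). By (i) and its conjugate, $\alpha=d_Hu=d_Hv$ with $u\in\Gamma(F^{p-1})$ and $v\in\Gamma(\overline{F^{-p-1}})$. By (ii) we may alter $u$ and $v$ by closed sections of these bundles so that $u-v=d_Hw$. As $v$ has degrees at least $p+1$, we get $u_{p-1}=\partial w_p+\db w_{p-2}$. Therefore $\alpha=\db u_{p-1}=\db\partial w_p$.
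\end{proof}

\subsection{Frames for the Hodge bundles}

Let $W^s$, $s=0,1,2,\dots$, denote the $L^2$ Sobolev spaces of a Hermitian vector bundle on $X$. Recall that a second order elliptic operator $D:W^{2}\to W^0$ is Fredholm, and that $u\in W^2$ and $Du\in W^s$ imply $u\in W^{s+2}$ \cite[Chapter IV]{wells}.

\begin{lemma}\label{invert}
Let $P_t=D_t+\Pi$, where $D_t$ is a smooth family of second order differential operators and $\Pi$ is the orthogonal projection onto a finite-dimensional space of smooth sections. Suppose that $D_0$ is elliptic and that $P_0$ is bijective on smooth sections. Then so is $P_t$ for small $t$, and for each smooth section $k$ the family $P_t^{-1}k$ is smooth on $N\times X$.
\end{lemma}

\begin{proof}
The map $P_0:W^2\to W^0$ is injective by regularity, and its image is closed and dense, so it is invertible. For small $t$, the operator $D_t$ is still elliptic and $P_t:W^2\to W^0$ is still invertible. For these $t$, regularity makes $P_t:W^{s+2}\to W^s$ invertible for every $s$. Inversion of bounded operators is smooth, so $t\mapsto P_t^{-1}k$ is smooth into every $W^s$. The Sobolev embedding theorem finishes the proof.
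\end{proof}

Return to the family $J_t$, and let $U_k,\partial,\db$ refer to $J_0$. Choose a volume form and a Hermitian metric making the $U_k$ orthogonal, so that $\db^*$ has degree $-1$. Let $\K$ be the kernel of $\Delta=\db^*\db+\db\,\db^*$ and let $\Pi$ be the orthogonal projection onto $\K$. By the Hodge theorem for elliptic complexes \cite[Chapter IV]{wells}, $\K\cong H^*_{\db}$ is finite-dimensional and $\Delta+\Pi$ is bijective on each $\Gamma(U_k)$. Define
\begin{equation*}
d_t=e^{-\epsilon_t}d_He^{\epsilon_t},\qquad P_t=\db^*d_t+\db\,\db^*+\Pi .
\end{equation*}

\begin{proposition}\label{frames}
Suppose that $\dim\K=\dim H^*(X,H)_\C$. For small $t$ and $k\in\K$, the forms $\alpha_t(k)=e^{\epsilon_t}P_t^{-1}k$ are defined, closed and smooth in $t$. The map $k\mapsto[\alpha_t(k)]$ is an isomorphism
\begin{equation*}
\K\cap\Gamma(F^p_0)\longrightarrow F^p_tH
\end{equation*}
for each $p$, and $P_t^{-1}k\in\Gamma(F^p_0)$ for $k$ in its domain. Moreover $J_t$ satisfies condition {\rm(i)} of Proposition \ref{criterion}.
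\end{proposition}

\begin{proof}
By (\ref{exp}), $d_t$ maps $\Gamma(F^p_0)$ to $\Gamma(F^{p+1}_0)$, so $P_t$ preserves $\Gamma(F^p_0)$. We have $P_0=(\Delta+\Pi)+\db^*\partial$, and the last term lowers degree by two. By triangularity, $P_0$ is bijective on $\Gamma(F^p_0)$ and $\Delta+\db^*\partial$ is elliptic on $F^p_0$. Apply Lemma \ref{invert} to each of the finitely many bundles $F^p_0$. For small $t$, we find that $P_t$ is bijective on every $\Gamma(F^p_0)$, hence on the space $\Gamma(F_0^n\oplus F_0^{n-1})$ of all forms, and that $P_t^{-1}k$ is smooth in $t$.

Let $C_t=\Ker d_t\cap\Ker\db^*$. Given a $d_t$-closed form $\alpha\in\Gamma(F^p_0)$, put $\beta=P_t^{-1}\db^*\alpha$. Then
\begin{equation*}
\db^*(d_t\beta-\alpha)+\db\,\db^*\beta+\Pi\beta=0 .
\end{equation*}
The three terms are mutually orthogonal, so the first vanishes. Thus
\begin{equation}\label{gauge}
\alpha-d_t\beta\in C_t\cap\Gamma(F^p_0),\qquad \beta\in\Gamma(F^{p-1}_0).
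\end{equation}
It follows that the map $c_t:C_t\to H^*(X,H)_\C$, $z\mapsto[e^{\epsilon_t}z]$, sends $C_t\cap\Gamma(F^p_0)$ onto $F^p_tH$. In particular $c_t$ is surjective. On the other hand $P_t=\Pi$ on $C_t$, so $C_t\subseteq P_t^{-1}\K$. Hence
\begin{equation*}
\dim H^*(X,H)_\C\le\dim C_t\le\dim\K .
\end{equation*}
The outer terms are equal, so $c_t$ is bijective and $C_t=P_t^{-1}\K$. Therefore $C_t\cap\Gamma(F^p_0)=P_t^{-1}(\K\cap\Gamma(F^p_0))$, which proves the claims about $\alpha_t(k)$. Finally, if $e^{\epsilon_t}\alpha$ is exact, then (\ref{gauge}) and the injectivity of $c_t$ give $\alpha=d_t\beta$. This is (i).
\end{proof}

\subsection{Stability, transversality and period maps}

\begin{proposition}\label{stable}
In a smooth family, suppose that the fiber over $0$ satisfies the $\partial\db$-lemma. Then so do all nearby fibers, and near $0$ the spaces $F^pH$ and $H^p_{\db}$ form smooth subbundles of twisted cohomology.
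\end{proposition}

\begin{proof}
By Proposition \ref{decomp}, the hypothesis of Proposition \ref{frames} holds, and (ii) holds at $t=0$. So for small $t$ condition (i) holds and the $F^p_tH$ form smooth subbundles. Two subbundles which are complementary at $0$ are complementary nearby, so (ii) persists and Proposition \ref{criterion} applies. The projection $q_p$ onto the first summand in (ii) is smooth in $t$, and $H^p_{\db}$ is the image of the smooth projection $q_p-q_{p-2}$.
\end{proof}

\begin{proposition}\label{trans}
In a good family, $\nabla$ maps sections of $F^pH$ to sections of $T^*B\otimes F^{p+2}H$. For a tangent vector $Z$ to $B$, the induced map
\begin{equation*}
H^p_{\db}=F^pH/F^{p-2}H\longrightarrow F^{p+2}H/F^pH=H^{p+2}_{\db}
\end{equation*}
is Clifford multiplication by $\kappa(Z)$.
\end{proposition}

\begin{proof}
The point $0$ was arbitrary, so take $Z\in T_0B$. Modulo $F^pH$, the derivative $\nabla_Z$ on sections of $F^pH$ is linear over functions. It is therefore enough to differentiate the sections $[\alpha_t(k)]$ with $k\in\K\cap\Gamma(F^p_0)$. Since $\epsilon_0=0$,
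\begin{equation*}
Z(\alpha_t(k))=Z(\epsilon)\,\alpha_0(k)+Z(P_t^{-1}k).
\end{equation*}
Both $\alpha_0(k)$ and the last term are sections of $F^p_0$. So this closed form lies in $F^{p+2}_0$, and its $U_{p+2}$-component is $Z(\epsilon)$ times the $U_p$-component of $\alpha_0(k)$. Now apply (\ref{gm}) and the last statement of Proposition \ref{decomp}.
\end{proof}

\begin{remark}
As $\nabla$ is real and $H^p_{\db}=F^pH\cap\overline{F^{-p}H}$, it follows that $\nabla_Z$ maps sections of $H^p_{\db}$ into $H^{p-2}_{\db}\oplus H^p_{\db}\oplus H^{p+2}_{\db}$.
\end{remark}

For a good family, parallel transport of $F^pH$ to a fixed fiber defines the period map $\mathcal P^p$, from the universal cover of $B$ to a Grassmannian of subspaces of $H^{p+n+\tau}(X,H)_\C$. Its differential sends $Z$ to the homomorphism $s\mapsto\nabla_Zs \bmod F^pH$, which Proposition \ref{trans} computes. If $B$ is a complex manifold, $\mathcal P^p$ is thus holomorphic exactly when $\nabla_Z$ preserves $F^pH$ for all $Z$ of type $(0,1)$. As in the classical case \cite{gri}, we check this with a Cartan formula for a suitable lift of $Z$.

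\begin{proposition}\label{holo}
The period maps of a good holomorphic family are holomorphic.
\end{proposition}

\begin{proof}
Let $\widehat L\subset\widehat E_\C$ and $L\subset E_\C$ be the $+i$-eigenbundles of $\widehat J$ and $J$ over $N\times X$. Since $\widehat J$ preserves $A$, the bundle $L$ is the image of $\widehat L\cap A_\C$. Let $Z$ be a $(0,1)$ vector field on $N$, viewed as a section of $\widehat E_\C$, and put $e=\frac12(Z-i\widehat JZ)\in\Gamma(\widehat L)$. Because $\widehat J$ acts as $-I$ modulo $A$, the difference $e-Z$ is a section of $A_\C$. Let $v$ be its image in $E_\C$.

Lift $a\in\Gamma(L)$ to $\hat a\in\Gamma(\widehat L\cap A_\C)$. As $i_ZH=0$, bracketing with $Z$ is the Lie derivative. Hence $[e,\hat a]_H$ is a section of $A_\C$ with image $Z(a)+[v,a]_H$ in $E_\C$. It is also a section of $\widehat L$, by integrability. By (\ref{derived}), the even operator $D=Z+d_Hv+v\,d_H$ on families of forms on $X$ therefore satisfies
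\begin{equation*}
[D,a]=Z(a)+[v,a]_H\in\Gamma(L)\qquad\text{for all }a\in\Gamma(L).
\end{equation*}
If $\alpha$ is a smooth family of sections of $F^p_t$ and $a_0,\dots,a_{p+n}\in\Gamma(L)$, then (\ref{ann}) gives
\begin{equation*}
a_0\cdots a_{p+n}D\alpha=D(a_0\cdots a_{p+n}\alpha)-\sum_j a_0\cdots[D,a_j]\cdots a_{p+n}\alpha=0 .
\end{equation*}
So $D\alpha$ is again a family of sections of $F^p_t$. Take for $\alpha$ one of the closed families $\alpha_t(k)$ which frame $F^pH$. Then $D\alpha=Z(\alpha)+d_H(v\alpha)$, and $\nabla_Z[\alpha]=[D\alpha]$ lies in $F^pH$.
\end{proof}

\begin{remark}
The conclusions about the filtration need less than the $\partial\db$-lemma. Suppose only that $\dim H^*_{\db}=\dim H^*(X,H)_\C$ on the fiber over $0$. Proposition \ref{frames} still provides smooth frames for the $F^pH$ near $0$, and the proof of Proposition \ref{holo} applies unchanged. The inclusion $\nabla_ZF^pH\subseteq F^{p+2}H$ also holds near $0$. Indeed, sections of $\wedge^2\overline{L_0}$ commute, so for $u_t\in\Gamma(F^p_0)$ we have $Z(e^{\epsilon_t}u_t)=e^{\epsilon_t}(Z(\epsilon_t)u_t+Z(u_t))\in\Gamma(F^{p+2}_t)$.
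\end{remark}

\begin{thebibliography}{99}

\bibitem{bar} D. Baraglia, \emph{Variation of Hodge structure for generalized complex manifolds}, arXiv:1205.0240 (2012).

\bibitem{cav} G. R. Cavalcanti, \emph{New aspects of the $dd^c$-lemma}, D.Phil. thesis, Oxford, arXiv:math/0501406.

\bibitem{cra} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{dgms} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{fm} D. Fiorenza, M. Manetti, \emph{$L_\infty$ algebras, Cartan homotopies and period maps}, arXiv:math/0605297.

\bibitem{gri} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, II}, Amer. J. Math. \textbf{90} (1968), 805--865.

\bibitem{gual} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. (2) \textbf{174} (2011), 75--123; see also the thesis arXiv:math/0401221.

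\bibitem{hit} N. Hitchin, \emph{Generalized Calabi-Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{kod} K. Kodaira, \emph{Complex manifolds and deformation of complex structures}, Springer, 1986.

\bibitem{ls} K. Liu, Y. Shen, \emph{Sections of Hodge bundles I, II}, arXiv:2602.13947 and arXiv:2602.13951.

\bibitem{lz} K. Liu, S. Zhu, \emph{Solving equations with Hodge theory}, arXiv:1803.01272.

\bibitem{wei} K. Wei, \emph{Extensions of $\db$-closed forms on compact generalized Hermitian manifolds}, arXiv:1803.03754.

\bibitem{wells} R. O. Wells, \emph{Differential analysis on complex manifolds}, 3rd ed., Springer, 2008.

\bibitem{xia} W. Xia, \emph{Deformations of Dolbeault cohomology classes}, arXiv:1909.03592.

\end{thebibliography}

\end{document}
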